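\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pone}{\mathcal{P}^1}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Growth of the number of $A_n$-equivalence types of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a finite connected complex and $G$ a compact Lie group, not necessarily connected.
We show that the gauge groups of principal $G$-bundles over $B$ fall into at most $\exp(Cn\log n)$ $A_n$-equivalence types.
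We also show that either the number of $A_\infty$-types is finite, or the number of $A_n$-types is at least $\exp(cn/\log n)$ for large $n$, and that rational cohomology decides which case occurs.
Both orders of growth are attained with $G=\SU(2)$ and $\dim B=4$.
\end{abstract}
\maketitle

\section{Introduction}

For a principal $G$-bundle $P$ over $B$, the \emph{gauge group} $\G(P)$ is the topological group of bundle automorphisms of $P$ over the identity of $B$.
For $1\le n\le\infty$, write $\tau_n(B,G)$ for the number of $A_n$-equivalence types, or \emph{$A_n$-types}, of the groups $\G(P)$ as $P$ varies.
This number is nondecreasing in $n$. How fast does it grow, and when is $\tau_\infty(B,G)$ finite?

Kono \cite{Kon91} found that $\tau_1(S^4,\SU(2))=6$.
For a finite complex $B$ and a compact \emph{connected} Lie group $G$, finiteness of $\tau_n(B,G)$ was proved by Crabb and Sutherland \cite{CS00} for $n\le2$ and by Tsutaya \cite{Tsu12a} for all $n<\infty$.
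These results do not include an estimate in terms of $n$.
We remove the connectivity assumption and give such an estimate.

\begin{thm}\label{upper}
Let $B$ be a finite complex and $G$ a compact Lie group. There is a constant $C$ such that
\[\tau_n(B,G)\le\exp(Cn\log n)\qquad(2\le n<\infty).\]
\end{thm}

In the other direction, $\tau_\infty(B,\SU(2))$ is infinite for $B=S^4$ by Masbaum \cite{Mas91}, and for simply connected closed $4$-manifolds by Kono and Tsukuda \cite{KT00,Tsk01}.
Kishimoto and Tsutaya \cite{KT16} proved that $\tau_\infty(S^k,G)$ is infinite if $G$ is connected and simple and $\pi_k(BG)$ is infinite.
Our second theorem settles this question for every base and every group, in a quantitative form. Consider the following condition, in which the local coefficients are determined by $P$.
\begin{itemize}
\item[$(*)$] $H^{2d}(B;\pi_{2d}(BG)\otimes\Q)\ne0$ for some $d\ge2$ and some principal $G$-bundle $P$ over $B$.
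\end{itemize}

\begin{thm}\label{lower}
Let $B$ be a finite connected complex and $G$ a compact Lie group.
\begin{itemize}
\item[(i)] If $(*)$ fails, then $\tau_\infty(B,G)$ is finite.
\item[(ii)] If $(*)$ holds, there is $c>0$ such that $\tau_n(B,G)\ge\exp(cn/\log n)$ for all large $n$. In particular, $\tau_\infty(B,G)$ is infinite.
\end{itemize}
\end{thm}

Neither $n\log n$ nor $n/\log n$ can be improved in these theorems.

\begin{thm}\label{sharp}
{\rm(i)} $\log\tau_n(S^4,\SU(2))=O(n/\log n)$.

{\rm(ii)} There is a simply connected finite $4$-dimensional complex $B$ with
\[\log\tau_n(B,\SU(2))\ge\tfrac12\,n\log n-O(n).\]
\end{thm}

Part (i) is a direct consequence of Tsutaya's results on this example \cite{Tsu15}, and the new part is (ii).
We do not determine the order of growth for each individual pair $(B,G)$.

The proofs in \cite{CS00,Tsu12a} show that the adjoint bundles $\aut P=P\times_GG$ have finitely many fibrewise types. This is false for disconnected groups.
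Indeed, if an $\mathrm{O}(2)$-bundle $P$ over $S^2$ has Euler number $k$, then the non-identity component of $\aut P$ is a circle bundle with Euler number $\pm2k$.
We therefore keep only those components of $\aut P$ which $\G(P)$ meets.
As in \cite{CS00}, finiteness ultimately comes from the fact that the classifying space of a connected Lie group is rationally an $H$-space. We use unstable Adams operations to bound the denominators involved.
For Theorem \ref{lower} (ii) we follow \cite{KT16} in separating gauge groups one large prime at a time by means of $\Pone$, but we use a different invariant.

In \S2, we review $A_n$-maps and characteristic classes.
In \S3, we give a sufficient condition for two gauge groups to be $A_n$-equivalent.
In \S4, we bound the denominators just mentioned.
In \S5, we prove Theorems \ref{upper} and \ref{lower} (i).
In \S6, we construct a mod $p$ invariant of gauge groups, and in \S7 we deduce Theorem \ref{lower} (ii).
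In \S8, we prove Theorem \ref{sharp}.

\section{Review of $A_n$-maps and characteristic classes}

We write $Z[t]$ for the $t$-th Postnikov section of a space $Z$, with $Z[\infty]=Z$, and $v_p$ for the $p$-adic valuation.
Recall that $B\G(P)$ is the component of $\Map(B,BG)$ which classifies $P$ \cite{Got72,AB83}.

Let $B_nH\subset BH$ be the $n$-th projective space of a topological group $H$.
We use $A_n$-maps only through Stasheff's criterion (\cite{Sta63}; see also \cite[Proposition 2.3]{KT16}): a map $H\to H'$ is an $A_n$-map if and only if its adjoint $\Sigma H\to BH'$ extends over $B_nH$.

\begin{lem}\label{postnikov}
If $H$ and $H'$ are $A_n$-equivalent, then $BH[n-1]\simeq BH'[n-1]$.
\end{lem}
\begin{proof}
Let $\varphi:B_nH\to BH'$ extend the adjoint of an $A_n$-equivalence.
The inclusion $B_nH\to BH$ is $n$-connected, so $\pi_{i-1}(H)\to\pi_i(B_nH)$ is bijective for $i<n$.
Its composite with $\varphi_*$ is bijective, so $\varphi_*$ is bijective for $i<n$.
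\end{proof}

A gauge group over a disconnected base is the product of the gauge groups over the components. So from now on $B$ is a finite connected complex, of dimension $b$.
Let $G_0$ be the identity component of $G$. We may assume $G_0\ne1$, since otherwise there are only finitely many bundles. Put
\[\pi=G/G_0,\qquad X=EG/G_0\simeq BG_0.\]
Let $W$ be the Weyl group of $G_0$, and let $2d_1\le\dots\le2d_r=2h$ be the degrees of the polynomial generators of $H^*(X;\Q)$.

The group $\pi$ acts on $X$. Equivariant maps, their homotopy classes $[\ ,\ ]^\pi$ and equivariant cohomology $H^*_\pi$ are understood in the Borel sense, that is, fibrewise over $B\pi$.
Postnikov sections and localizations are taken functorially, so they inherit the action.
By transfer, the kernel of $H^*_\pi(Z;M)\to H^*(Z;M)$ is killed by $|\pi|$, and $H^*_\pi(Z;M)=H^*(Z;M)^\pi$ if $|\pi|$ is invertible on $M$.

Put $\Lambda_d=\pi_{2d}(X)/\text{torsion}$. Since $X$ is rationally a product of Eilenberg--MacLane spaces, we can fix classes $\kappa_d\in H^{2d}_\pi(X;\Lambda_d)$ which induce nonzero multiples of the projections $\pi_{2d}(X)\to\Lambda_d$.
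They define an equivariant rational equivalence $\kappa:X\to\prod_dK(\Lambda_d,2d)$.

There are only finitely many principal $\pi$-bundles $\tilde B$ over $B$. Fix one, and put
\[\mathcal S=[\tilde B,X]^\pi,\qquad L_d=H^{2d}_\pi(\tilde B;\Lambda_d),\qquad L=\textstyle\bigoplus_dL_d.\]
The set $\mathcal S$ classifies $G$-bundles $P$ equipped with an isomorphism $P/G_0\cong\tilde B$. We write $P_f$ for the bundle given by $f\in\mathcal S$, and $\kappa(f)=(\kappa_d(f))_d\in L$ for its characteristic classes.
Condition $(*)$ says that, for some $\tilde B$ with $\mathcal S\ne\emptyset$, some $L_d$ with $d\ge2$ is infinite.

\begin{lem}\label{fibres}
The fibres of $\kappa:\mathcal S\to L$ are finite, of bounded cardinality.
\end{lem}
\begin{proof}
The homotopy fibre $F$ of $X\to\prod K(\Lambda_d,2d)$ is connected and has finite homotopy groups.
By induction over the cells $e$ of $B$, a fibration over $B$ with fibre $F$ has at most $\prod_e|\pi_{\dim e}(F)|$ homotopy classes of sections.
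\end{proof}

\section{Postnikov sections and $A_n$-equivalences of gauge groups}

The finite group $\Aut(\tilde B)$ of bundle automorphisms acts on $\mathcal S$ and $L$, compatibly with $\kappa$.
The stabilizer of $f\in\mathcal S$ is the image of $\G(P_f)\to\Aut(\tilde B)$.
Fix a subgroup $D\subset\Aut(\tilde B)$, and consider the principal $\pi$-bundle
\[\tilde Y=\tilde B\times_DED\longrightarrow Y=B\times BD.\]
It restricts to $\tilde B$ over $B=B\times *$.

For $\max\{b,2h\}\le N\le\infty$, let $\mathcal A_N$ be the identity component of the monoid of self-maps of $X[N]$. The group $\pi$ acts on it by conjugation. The group
\[\mathcal U_N=[\tilde Y,\mathcal A_N]^\pi\]
acts on $\mathcal S=[\tilde B,X[N]]^\pi$ by restriction to $\tilde B$ and pointwise evaluation.
Restrictions from $\tilde Y$ to $\tilde B$ are $D$-invariant up to homotopy, so this action preserves the fixed set $\mathcal S^D$.

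\begin{prp}\label{orbit}
Suppose that $f,f'\in\mathcal S$ both have stabilizer $D$ and lie in the same $\mathcal U_N$-orbit.
If $N\ge b+n(\dim G+1)$, where $n=N=\infty$ is allowed, then $\G(P_f)$ and $\G(P_{f'})$ are $A_n$-equivalent.
\end{prp}
\begin{proof}
Let $H\subset\aut P_f$ be the preimage of the constant subbundle $B\times D\subset\aut\tilde B$.
It is a bundle of compact Lie groups of dimension $\dim G$. By the choice of $D$, its group of sections $\varGamma(H)$ is all of $\G(P_f)$.
Define $H'$ from $f'$ in the same way.

The fibrewise classifying space of $\aut P_f$ is $B\times BG\to B$, with the section given by the classifying map (see \cite[\S7]{Tsu12a}), and likewise for $\aut\tilde B$.
Hence the fibrewise classifying space of $H$ is the homotopy pullback
\[E=(B\times BD)\times_{B\pi}BG=\tilde Y\times_\pi X,\]
regarded as a fibration over $B$ with the section $f$. That of $H'$ is the same $E$ with the section $f'$.
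The corresponding components of $\varGamma(E)$ are $B\G(P_f)$ and $B\G(P_{f'})$.

The fibrewise $N$-th Postnikov section of $E$ is $E_N=\tilde Y\times_\pi X[N]$. By hypothesis it has a fibrewise self-equivalence $g$ carrying $f$ to $f'$ up to homotopy.
If $N=\infty$, taking sections finishes the proof.

Let $N<\infty$. The fibrewise projective space $B_nH$ is built from its section by attaching cells of dimension at most $b+n(\dim G+1)\le N$. Therefore the composite
\[B_nH\to(E,f)\to(E_N,f)\xrightarrow{g}(E_N,f')\]
lifts, up to homotopy, to a fibrewise pointed map $B_nH\to(E,f')$.
Its restriction to the fibrewise suspension of $H$ is adjoint to a fibrewise map $\varphi:H\to H'$, which induces isomorphisms on $\pi_i$ of the fibres for $i<N$.
The fibres are finite complexes of dimension less than $N$, so $\varphi$ is a fibre homotopy equivalence.
Hence $\varGamma(\varphi):\G(P_f)\to\G(P_{f'})$ is a homotopy equivalence.

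Finally, the composite $B\times B_n\varGamma(H)\to B_nH\to E$ is adjoint to a map $B_n\G(P_f)\to B\G(P_{f'})$ extending the adjoint of $\varGamma(\varphi)$. So $\varGamma(\varphi)$ is an $A_n$-map.
\end{proof}

\section{Evaluation maps of Postnikov sections}

We quote two results.
\begin{itemize}
\item[(E)] For each prime $p$, a fixed power of $p$ kills the $p$-torsion of $\pi_*(G_0)$. This is Long's theorem for finite $H$-spaces \cite{Lon78}; see \cite[Theorem 1.4]{CPSS08}.
\item[(A)] For each integer $u>1$ prime to $|W|$, there is an unstable Adams operation $\psi^u:X\to X$, which acts on $H^{2s}(X;\Q)$ as multiplication by $u^s$ \cite{Wil74}.
\end{itemize}

\begin{prp}\label{gottlieb}
There is a constant $C_0$ such that, for each finite $N\ge2h$, there is an integer $M_N\ge1$ with the following properties.
\begin{itemize}
\item[(i)] For $2\le d\le h$, the image of the evaluation $\pi_{2d}(\mathcal A_N)\to\pi_{2d}(X[N])=\pi_{2d}(X)$ contains $M_N\pi_{2d}(X)$.
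\item[(ii)] $v_p(M_N)\le C_0N/p$ for every prime $p$.
\end{itemize}
In particular, $\log M_N=O(N\log N)$.
\end{prp}
\begin{proof}
Fix $d$ and $\alpha\in\pi_{2d}(X)$. Let $\Pi_t=\pi_{2d-1}(\Map_*(X,X[t]))$, based at the projection.
Let $o_t\in\Pi_t$ be the image of $\alpha$ under the connecting map of the evaluation fibration $\Map(X,X[t])\to X[t]$.
Since $\Map(X[N],X[N])\simeq\Map(X,X[N])$, it suffices to bound the order of $o_N$ as in (ii).

We have $\Pi_1=0$ and exact sequences
\begin{equation}\label{tower}
V_t\to\Pi_t\to\Pi_{t-1},\qquad V_t=\tilde H^{t-2d+1}(X;\pi_t(X)),
\end{equation}
in which $o_t\mapsto o_{t-1}$.
The rational cohomology and homotopy of $X$ lie in even degrees, so each $V_t$ is finite.
By (E), the $p$-parts of the $V_t$ are killed by a power of $p$ independent of $t$.
Thus $v_p(\operatorname{ord}o_N)\le e_pN$ for a constant $e_p$. This suffices for any fixed finite set of primes.

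We may therefore assume that $p$ is an odd prime so large that the following hold, and we localize at $p$:
\begin{itemize}
\item $p\nmid|W|$ and $H^*(X)$ is torsion free;
\item $\pi_t(X)$ is torsion free and $V_t=0$ for $t\le2h$;
\item some maps $\epsilon_i:S^{2d_i-1}\to G_0$ multiply to an equivalence $\prod_iS^{2d_i-1}\to G_0$.
\end{itemize}
Choose $u$ prime to $|W|$ which generates $(\Z/p^2)^\times$. Then $\psi=\psi^u$ is a pointed self-equivalence of $X_{(p)}$.
Conjugation by $\psi$ defines an automorphism $\Psi$ of the sequences \eqref{tower}. Since $\psi_*\alpha=u^d\alpha$, we have $\Psi o_t=u^do_t$.

Now $\pi_t(X)=\bigoplus_i\epsilon_i\circ\pi_{t-1}(S^{2d_i-1})$, and $\Omega\psi\circ\epsilon_i=u^{d_i}\epsilon_i$.
The class $u^{d_i}\epsilon_i$ is the composite of $\epsilon_i$ with the $u^{d_i}$-th power map of $G_0$. Hence $\psi_*$ is multiplication by $u^{d_i}$ on the $i$-th summand.
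If $t$ is even, then $V_t=0$. If $t-2d+1=2s$, then $V_t=\tilde H^{2s}(X)\otimes\pi_t(X)$, and $\Psi=(\psi^*)^{-1}\otimes\psi_*$ satisfies
\[\prod_i(\Psi-u^{d_i-s})=0\quad\text{on }V_t.\]
Suppose $mo_{t-1}=0$. Then $mo_t$ comes from $V_t$, so it is killed by $\prod_i(u^d-u^{d_i-s})$. Up to a unit this number is $\prod_i(u^{(t+1)/2-d_i}-1)$.
For odd $t$ with $2h<t\le N$, the exponents $(t+1)/2-d_i$ lie in $[1,N]$.
Moreover, $v_p(u^j-1)$ is $1+v_p(j)$ if $p-1$ divides $j$, and is $0$ otherwise. Therefore
\[v_p(\operatorname{ord}o_N)\le r\sum_{j=1}^Nv_p(u^j-1)=r\sum_{i\ge0}\Big\lfloor\frac N{(p-1)p^i}\Big\rfloor\le\frac{4rN}p.\]
This proves (i) and (ii). Finally, by Mertens' estimate,
\[\log M_N\le C_0N\sum_{p\le C_0N}\frac{\log p}p=O(N\log N).\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{upper} and \ref{lower} (i)}

We keep $\tilde B$ and $D$ fixed.

\begin{lem}\label{shift}
There is an integer $c\ge1$ with the following property. Let $\max\{b,2h\}\le N<\infty$ and $m_N=cM_N|D|^N$.
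For every $d$ and every $y\in L_d^D$, there is $g\in\mathcal U_N$ such that, for all $f\in\mathcal S$,
\[\kappa_e(gf)=\kappa_e(f)\quad(e<d),\qquad\kappa_d(gf)=\kappa_d(f)+m_Ny.\]
For $d=1$ this also holds for $N=\infty$, with $m_\infty=c$.
\end{lem}
\begin{proof}
Let $J$ be a $(2d-1)$-connected pointed $\pi$-space, put $F=\pi_{2d}(J)$, and let $J\to\mathcal A_N$ be a pointed equivariant map. Let $\mu:J\times X[N]\to X[N]$ be its adjoint.
The class $\mu^*\kappa_e-\mathrm{pr}_2^*\kappa_e$ lies in $H^{2e}_\pi((J,*)\times X[N];\Lambda_e)$.
This group is zero for $e<d$. For $e=d$ it is $\Hom_\pi(F,\Lambda_d)$, and the class is the composite
\[\eta:F\to\pi_{2d}(\mathcal A_N)\to\pi_{2d}(X)\xrightarrow{\kappa_d}\Lambda_d.\]
So an equivariant map $\tilde B\to J$ with primary class $z\in H^{2d}_\pi(\tilde B;F)$ fixes $\kappa_e(f)$ for $e<d$ and adds $\eta_*z$ to $\kappa_d(f)$.

We also note that $H^*(Y;F\otimes\Q)=H^*_\pi(\tilde B;F\otimes\Q)^D$. Hence any rationally surjective map of finitely generated $\pi$-modules $F\to\Lambda_d$ induces a map
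\begin{equation}\label{index}
H^{2d}(Y;F)\to L_d^D\quad\text{with finite cokernel.}
\end{equation}

Let $d=1$, and let $T_0$ be the identity component of the centre of $G_0$.
In the topological group model of $EG$, right multiplication by $ET_0$ induces an equivariant map $J=BT_0\to\mathcal A_\infty$.
Here $\eta$ is a rational isomorphism and $[\tilde Y,J]^\pi=H^2(Y;F)$. So \eqref{index} proves the assertion for $N=\infty$, and hence for all $N$.

Let $2\le d\le h$. Fix a surjection of $\pi$-modules $\epsilon:F=\Z[\pi]^k\to\pi_{2d}(X)$.
Let $J$ be the James construction on a wedge of $2d$-spheres indexed by $\pi\times\{1,\dots,k\}$. Neither $\epsilon$ nor $J$ depends on $N$.
By Proposition \ref{gottlieb}, the wedge has an equivariant map to $\mathcal A_N$ inducing $M_N\epsilon$ after evaluation.
It extends to an equivariant homomorphism $J\to\mathcal A_N$, for which $\eta=M_N\kappa_d\epsilon$.

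Since $J$ is equivariantly a loop space, its $k$-invariants give exact sequences of groups
\[[\tilde Y,J[t]]^\pi\to[\tilde Y,J[t-1]]^\pi\to H^{t+1}(Y;\pi_t(J)).\]
The $k$-invariants of a loop space of finite type have finite order. By transfer, so do their equivariant versions. Thus the second map has torsion image.
For $t\ge b$ its target is killed by $|D|$, because $Y$ has a $|D|$-fold cover homotopy equivalent to $B$.
For $t<b$ the targets are finitely many finitely generated groups.
Consequently there is $c'\ge1$, independent of $N$, such that $c'|D|^Nz$ lifts to $[\tilde Y,J[N]]^\pi$ for every $z\in H^{2d}(Y;F)=[\tilde Y,J[2d]]^\pi$.

Such a lift lifts further to $J$ over the $(N+1)$-skeleton of $Y$, which contains $B$.
Its composite with $J\to\mathcal A_N$ extends over $\tilde Y$, since $\pi_i(\mathcal A_N)=0$ for $i>N$.
The resulting element of $\mathcal U_N$ adds $c'|D|^NM_N(\kappa_d\epsilon)_*z|_B$ to $\kappa_d(f)$. Now apply \eqref{index} to $\kappa_d\epsilon$.
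\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
There are finitely many pairs $(\tilde B,D)$, so we may fix one.
Put $N=\max\{2h,\,b+n(\dim G+1)\}$, and choose representatives for each $L_d^D/m_NL_d^D$.
Apply Lemma \ref{shift} for $d=1,2,\dots,h$ in this order. It moves any $f\in\mathcal S^D$, within its $\mathcal U_N$-orbit, to an element for which every $\kappa_d$ is a chosen representative.
By Lemma \ref{fibres}, the number of orbits in $\mathcal S^D$ is $O(m_N^{\beta})$, where $\beta$ is the rank of $L$.
By Proposition \ref{orbit}, this bounds the number of $A_n$-types belonging to $(\tilde B,D)$.
By Proposition \ref{gottlieb}, $\log m_N=O(n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} (i)]
If $(*)$ fails and $\mathcal S\ne\emptyset$, then $L_d$ is finite for $d\ge2$.
The case $d=1$, $N=\infty$ of Lemma \ref{shift}, together with Lemma \ref{fibres}, shows that $\mathcal U_\infty$ has finitely many orbits in $\mathcal S^D$. Apply Proposition \ref{orbit}.
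\end{proof}

The next corollary supplies the bundles needed for the lower bound.

\begin{cor}\label{residues}
If $\mathcal S\ne\emptyset$, there is $m\ge1$ such that $\kappa:\mathcal S\to L/QL$ is surjective for every $Q$ prime to $m$.
\end{cor}
\begin{proof}
Take $D=1$, $N=\max\{b,2h\}$ and $m=m_N$. Adjust $\kappa_1,\kappa_2,\dots$ in turn by Lemma \ref{shift}.
\end{proof}

\section{A mod $p$ invariant of gauge groups}

In this section we assume that $\tilde B$ is connected and that $h\ge2$.
The prime $p$ is larger than a constant depending only on $\tilde B$, $G$ and the classes $\kappa_d$.
Cohomology has $\F_p$ coefficients unless indicated otherwise.

Fix a maximal torus $T$ of $G_0$ and a Weyl chamber. Their common stabilizer in $G$ is an extension of $\pi$ by $T$, so $\pi$ acts on $T$.
Let $T'$ be the identity component of $T^\pi$, and let $r'$ be its rank. Put
\[R=H^*(\tilde B),\qquad A=H^*(X),\qquad S=H^*(BT),\qquad S'=H^*(BT').\]
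Let $\lambda:A\to S'$ be the restriction, which is $\pi$-invariant, and put $\bar A=\lambda(A)$.

Since $p$ is large, it does not divide $|\pi|$, the integral cohomology of $\tilde B$ has no $p$-torsion, and $\Pone=0$ on $R$.
Also, the classes $\kappa_d$ identify $A=S^W$ equivariantly with $\Sym(U)$, where $U=\bigoplus_d\Hom(\Lambda_d,\F_p)$.
Thus an element of $L/pL$ is the same as an equivariant map of graded algebras $A\to R$.

Choose a homogeneous basis $c_1,\dots,c_r$ of $U$ and a basis $x_1,\dots,x_r$ of $H^2(BT)$.
Let $\rho\in\mathfrak t=H_2(BT)$ be the sum of the positive coroots. It lies in $\mathfrak t^\pi=H_2(BT')$.
Rationally, the Jacobian of the basic invariants is a nonzero multiple of the product of the positive roots. So for large $p$ the Jacobian $\Delta=\det(\partial c_i/\partial x_j)$ does not vanish at $\rho$.
In particular, its restriction $\bar\Delta\in S'$ is nonzero.

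\begin{lem}\label{coinv}
The space of coinvariants $U_\pi$ has dimension $r'$, and $\lambda$ induces an isomorphism $\Sym(U_\pi)\cong\bar A$.
\end{lem}
\begin{proof}
The equivariant polynomial map $\mathfrak t\to U^\vee$ has invertible differential at the fixed point $\rho$. Hence so does its restriction $\mathfrak t^\pi\to(U^\vee)^\pi$.
By the Jacobian criterion, the components of this restriction are algebraically independent.
\end{proof}

Put $\mathcal K=\prod_dK(\Lambda_d\otimes\Z_{(p)},2d)$. The map $\kappa:X_{(p)}\to\mathcal K$ is a cohomology isomorphism in degrees at most $2p+1$, so it is $2p$-connected.

\begin{lem}\label{realize}
Let $Z$ be a free $\pi$-CW complex of dimension at most $3p$. An equivariant map $Z\to\mathcal K$ lifts equivariantly to $X_{(p)}$ if the associated algebra map $A=\Sym(U)\to H^*(Z)$ commutes with $\Pone$.
\end{lem}
\begin{proof}
Write $\Pone c_i=Q_i(c_1,\dots,c_r)$, and let $\iota_i\in H^{2d_i}(\mathcal K)$ correspond to $c_i$.
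The classes $\Pone\iota_i-Q_i(\iota)$ with $d_i\ge2$ define an equivariant map
\[\mathcal K\to\prod_{d\ge2}K(\Lambda_d/p,\,2d+2p-2).\]
Let $X'$ be its homotopy fibre. Since $p\nmid|\pi|$, both $\kappa$ and the given map lift equivariantly to $X'$.

In degrees below $4p$, the algebra $H^*(\mathcal K)$ is free graded commutative on the $\iota_i$ together with the $\Pone\iota_i$ and $\beta\Pone\iota_i$ for $d_i\ge2$.
In positive degrees below $4p-1$, the cohomology of the fibre of $X'\to\mathcal K$ has a basis consisting of the fundamental classes and their Bocksteins. These transgress to $\Pone\iota_i-Q_i(\iota)$ and $\pm\beta\Pone\iota_i$.
By the Serre spectral sequence, $H^*(X')=\F_p[\iota_1,\dots,\iota_r]$ in degrees at most $4p-3$.
Hence $X_{(p)}\to X'$ is $3p$-connected, and the lemma follows.
\end{proof}

Let $K$ be the $(2p+2h)$-skeleton of $BT'=(\CP^\infty)^{r'}$.
For a simply connected space $Z$ of finite type, consider the linear maps
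\[H^{\le2h}(Z)\to H^{\le2h}(K)\subset S'\]
induced by maps $K\to Z_{(p)}$. Define $\nu_p(Z)$ to be the number of those linear maps whose image generates exactly the subalgebra $\bar A$.
This number depends only on $Z[2p+2h]$.
For $f\in\mathcal S$, let $Z_f$ be the universal cover of $B\G(P_f)$, and put $\nu_p(f)=\nu_p(Z_f)$.

We now describe $\nu_p(f)$ algebraically.
The \emph{coefficients} of an algebra map $\Phi:A\to R\otimes S'$ are the elements $(\gamma\otimes1)\Phi(a)\in S'$, for homogeneous $a\in U$ and $\gamma\in R^\vee$.
For $y\in L/pL$, let $\mathcal H(y)$ be the finite set of equivariant maps of graded algebras $\Phi:A\to R\otimes S'$ such that
\begin{itemize}
\item $\Phi$ commutes with $\Pone$;
\item the $R\otimes1$-component of $\Phi$ is $y$;
\item the coefficients of $\Phi$ generate $\bar A$.
\end{itemize}
Such a map takes values in $R^{\mathrm{ev}}\otimes\bar A$.

\begin{lem}\label{count}
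If $y$ is the reduction of $\kappa(f)$ modulo $p$, then $\nu_p(f)=|\mathcal H(y)|$.
\end{lem}
\begin{proof}
The space $Z_f$ is the universal cover of the component of $f$ in $\Map^\pi(\tilde B,X)$.
By induction over the cells of $B$, its localization is obtained by replacing $X$ with $X_{(p)}$.
Replacing $X_{(p)}$ with $\mathcal K$ then does not change the cohomology in degrees at most $2h$.

The result of these replacements is a product of Eilenberg--MacLane spaces. Its $i$-th homotopy group, for $2\le i\le2h$, is the free $\Z_{(p)}$-module $\bigoplus_dH^{2d-i}(\tilde B;\Lambda_d\otimes\Z_{(p)})^\pi$.
In degrees at most $2h<2p$, its cohomology is generated by any set of classes spanning the mod $p$ duals of these groups.
The K\"unneth components of $\mathrm{ev}^*U\subset R\otimes H^*(Z_f)$ form such a set. So they generate $H^*(Z_f)$ in this range.

A map $K\to(Z_f)_{(p)}$ gives an equivariant map $\phi:\tilde B\times K\to X_{(p)}$ extending $f$.
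The restriction of $\phi^*$ to $U$ defines $\Phi:A\to R\otimes S'$.
Because $\dim K\ge2h+2p-2$, the map $\Phi$ commutes with $\Pone$ on $U$, and hence on $A$.
By the previous paragraph, $\Phi$ and the linear map $H^{\le2h}(Z_f)\to S'$ determine each other. Moreover, the image of the latter generates the same subalgebra as the coefficients of $\Phi$.

It remains to realize each $\Phi\in\mathcal H(y)$.
In the absence of $p$-torsion, $\Phi$ is the reduction of an equivariant map $\tilde B\times K\to\mathcal K$ which restricts to $\kappa(f)$ on $\tilde B$.
Since $b+2p+2h\le3p$, Lemma \ref{realize} lifts it to $X_{(p)}$.
The restriction of the lift to $\tilde B$ is homotopic to $f$, because $X_{(p)}\to\mathcal K$ is $2p$-connected.
As $K$ is simply connected, the adjoint of the lift factors through $(Z_f)_{(p)}$.
\end{proof}

For $\Phi\in\mathcal H(y)$, let $\theta:A\to\bar A$ be its component in $R^0\otimes\bar A$. This is a $\pi$-invariant algebra map commuting with $\Pone$.
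The last step in the next proof is the dimension argument of \cite[\S3]{KT16}.

\begin{lem}\label{theta}
The map $\theta$ induces an isomorphism $\Sym(U_\pi)\to\bar A$.
\end{lem}
\begin{proof}
Let $A_+$ and $R_+$ be the augmentation ideals, and let $I\subset S'$ be the ideal generated by $\theta(A_+)$.
Then $\Phi(A_+)\subset R\otimes I+R_+\otimes S'$ and $R_+^{b+1}=0$.
For $a\in U$, we have $\Pone a\in A_+^{b+1}$ for degree reasons, as $p>hb$. Therefore
\[(1\otimes\Pone)\Phi(a)=\Phi(\Pone a)\in R\otimes I.\]
So $\Pone$ sends every coefficient of $\Phi$ into $I$. Since it is a derivation, $\Pone\bar A\subset I$.

Let $v\in\mathfrak t^\pi\otimes\overline{\F}_p$ be a zero of $I$, and let $x\in H^2(BT)$. Applying the above inclusion to $\sum_{w\in W}(wx)^i\in A$ gives
\[\sum_{w\in W}(wx)(v)^{p+i-1}=0\qquad(1\le i\le|W|).\]
Each value occurs among the $(wx)(v)$ with multiplicity at most $|W|<p$. By the Vandermonde determinant, all these values vanish. Hence $v=0$.

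It follows that $S'$ is finite over $\theta(A)$, so $\theta(A)$ has Krull dimension $r'$.
Thus $\theta$ is injective on the $r'$-dimensional domain $\Sym(U_\pi)$.
By Lemma \ref{coinv}, the source and target have the same finite dimension in each degree.
\end{proof}

\begin{lem}\label{rigid}
Let $\Phi\in\mathcal H(y)$ satisfy $\theta=\lambda$. If the $R^2\otimes S'$-component of $\Phi$ vanishes, then $\Phi=1\otimes\lambda$. In particular, $y=0$.
\end{lem}
\begin{proof}
Suppose not, and let $2k\ge4$ be the least positive degree in $R$ in which $\Phi$ has a nonzero component.
Composing with a linear form on $R^{2k}$, we obtain a nonzero derivation $\delta:A\to S'$ along $\lambda$. It has degree $-2k$ and commutes with $\Pone$.

Since $\bar\Delta\ne0$, the chain rule shows that any derivation $A\to S'[\bar\Delta^{-1}]$ along $\lambda$ extends uniquely to $S$.
The extension of $\delta$ has $\delta x_j=g_j/\bar\Delta$, where $g_j\in S'$ and this fraction has polynomial degree $1-k$.
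The commutator $\Pone\delta-\delta\Pone$ is a derivation vanishing on $A$, so it vanishes on $S$. Hence
\[\Pone(g_j/\bar\Delta)=\delta(x_j^p)=0.\]
Write $S'=\F_p[t_1,\dots,t_{r'}]$ and $\partial_i=\partial/\partial t_i$, so that $\Pone=\sum t_i^p\partial_i$. Then
\[\sum_it_i^p\,(\bar\Delta\,\partial_ig_j-g_j\,\partial_i\bar\Delta)=0.\]
The polynomials in parentheses have degree less than $p$, so each of them is zero.
Euler's identity now gives $(1-k)g_j\bar\Delta=0$. Since $0<k-1<p$, all $g_j$ vanish, contradicting $\delta\ne0$.
\end{proof}

\begin{prp}\label{separate}
Let $\ell$ be a prime divisor of $d$, and let $p\equiv1\pmod\ell$.
If $y$ is a nonzero element of $L_d/pL_d\subset L/pL$, then $|\mathcal H(y)|\ne|\mathcal H(0)|$.
\end{prp}
\begin{proof}
Let $\Aut(\bar A)$ be the finite group of graded algebra automorphisms of $\bar A$ commuting with $\Pone$.
By Lemmas \ref{coinv} and \ref{theta}, it acts freely on $\mathcal H(y)$, and each orbit meets
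\[\mathcal H^1(y)=\{\Phi\in\mathcal H(y)\mid\theta=\lambda\}\]
exactly once. The same holds for $\mathcal H(0)$. So it suffices to compare $\mathcal H^1(y)$ with $\mathcal H^1(0)$.

Let the group $\mu_\ell\subset\F_p^\times$ of $\ell$-th roots of unity act on $R^{\mathrm{ev}}$, with $\zeta$ acting on $R^{2i}$ as $\zeta^i$.
Since $\ell$ divides $d$, this fixes $y$. So $\mu_\ell$ acts on both $\mathcal H^1(y)$ and $\mathcal H^1(0)$.
A fixed point has no component in $R^2\otimes S'$.
By Lemma \ref{rigid}, there is no fixed point in $\mathcal H^1(y)$, and $1\otimes\lambda$ is the only one in $\mathcal H^1(0)$. Therefore
\[|\mathcal H^1(y)|\equiv0,\qquad|\mathcal H^1(0)|\equiv1\pmod\ell.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{lower} (ii)}

Choose $\tilde B$ with $\mathcal S\ne\emptyset$, an integer $d\ge2$, and $y\in L_d$ of infinite order.
We may replace $\tilde B$ by one of its components, and $G$ by the preimage of the stabilizer of that component.
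Indeed, extending the structure group back to $G$ does not change the identity component of a gauge group, so it does not change $Z_f$. Thus \S6 applies.

Fix a prime $\ell$ dividing $d$. Choose $p_0$ so large that, for all $p>p_0$, the results of \S6 hold, $y\notin pL$, and $p$ does not divide the integer $m$ of Corollary \ref{residues}. Put
\[\mathcal Q_n=\{\,p\text{ prime}\mid p>p_0,\ p\equiv1\ (\mathrm{mod}\ \ell),\ 2p+2h\le n-1\,\}.\]
For each subset $I\subset\mathcal Q_n$, Corollary \ref{residues} and the Chinese remainder theorem give $f_I\in\mathcal S$ with
\[\kappa(f_I)\equiv0\pmod p\quad(p\in I),\qquad\kappa(f_I)\equiv y\pmod p\quad(p\in\mathcal Q_n\setminus I).\]
By Lemma \ref{postnikov}, the $A_n$-type of $\G(P_{f_I})$ determines $\nu_p(f_I)$ for every $p\in\mathcal Q_n$.
By Lemma \ref{count} and Proposition \ref{separate}, these numbers determine $I$. Hence
\[\tau_n(B,G)\ge2^{|\mathcal Q_n|}.\]
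The prime number theorem for arithmetic progressions gives $|\mathcal Q_n|\sim n/(2(\ell-1)\log n)$. This completes the proof.\qed

\begin{cor}
If $G_0$ is semisimple, then $\tau_\infty(B,G)$ is finite if and only if there are only finitely many principal $G$-bundles over $B$.
\end{cor}
\begin{proof}
Here $\Lambda_1=0$. So if $(*)$ fails, Lemma \ref{fibres} shows that there are finitely many bundles. If $(*)$ holds, then $\tau_\infty(B,G)$ is infinite.
\end{proof}

\begin{rem}
Theorems \ref{upper} and \ref{lower} hold for every Lie group with finitely many components. The inclusion of a maximal compact subgroup induces an equivalence of classifying spaces, and hence of the mapping spaces from $B$.
\end{rem}

\section{Gauge groups of principal $\SU(2)$-bundles over $4$-complexes}

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
By \cite[Theorem 1.2]{Tsu15}, the $A_n$-type of the gauge group over $S^4$ with Chern number $k$ is determined by $\min\{2n,v_2(k)\}$ and the numbers $\min\{\lfloor2n/(p-1)\rfloor,v_p(k)\}$ for odd $p$. Thus
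\[\log\tau_n(S^4,\SU(2))\le\log(2n+1)+\sum_{j\ge1}\log(1+1/j)\cdot\#\{p\text{ odd prime}\mid p\le2n/j+1\}.\]
For $j\le\sqrt n$, the $j$-th term is $O(n/(j^2\log n))$. The remaining terms sum to $O(\sqrt n)$.
\end{proof}

For (ii), let $\eta_1,\dots,\eta_4\in\pi_3(\bigvee_{i=1}^4S^2)$ be the Hopf maps of the four summands.
Let $B$ be obtained from this wedge by attaching three $4$-cells along $\eta_i-\eta_4$, for $i=1,2,3$. Then
\[H^2(B;\Z)=\Z^4,\qquad H^4(B;\Z)=\Z^4/\Z(1,1,1,1),\qquad(a_1,\dots,a_4)^2=(a_1^2,\dots,a_4^2).\]
For $y\in H^4(B;\Z)$, let $P_y$ be the $\SU(2)$-bundle with $-c_2=y$, and put $Z^y=B\G(P_y)$.

A map $\CP^m\to Z^y$ gives a bundle over $B\times\CP^m$ with
\[w=-c_2=ut^2+2at+y,\]
where $t$ generates $H^2(\CP^m;\Z)$, $u\in\Z$ and $2a\in H^2(B;\Z)$.
For $m=1$ and $p\ge5$, the class $a$ defines an isomorphism $\pi_2(Z^y)_{(p)}\cong\Z_{(p)}^4$, because $B\SU(2)_{(p)}\to K(\Z_{(p)},4)$ is $2p$-connected.
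The next lemma adapts the Chern character computation made over $S^4$ in \cite{Tsk01,Tsu12a,Tsu12b}.

\begin{lem}\label{ktheory}
Let $5\le p<m$ and $e=\lfloor m/(p-1)\rfloor$. If $a\not\equiv0\pmod p$, then $a^2\equiv uy\pmod{p^e}$.
\end{lem}
\begin{proof}
Modulo $p$, the relation $\Pone w=2w^{(p+1)/2}$ reads
\[ut^{p+1}+at^p=(ut^2+2at+y)^{(p+1)/2}.\]
If $p$ divides $u$, the right side vanishes, and so $a\equiv0$. Hence $u$ is a unit, and $u\equiv u^{(p+1)/2}$.
So $u=k^2$ for a $p$-adic unit $k\in\Z_p^\times$.

Put $\varepsilon=y-a^2/u\in H^4(B;\Z_p)$, so that $w=(kt+a/k)^2+\varepsilon$. The Chern character of the bundle is
\[2\cosh\sqrt w=2\cosh(kt+a/k)+\varepsilon\,\frac{\sinh kt}{kt}.\]
Put $z=\exp(t)-1$. Since $p$ is odd, every Chern character on $B\times\CP^m$ lies in $H^*(B;\Z_p)[z]/(z^{m+1})$.
The term $2\cosh(kt+a/k)$ also lies in this ring, and $(\sinh kt)/(kz)$ is a unit of $\Z_p[[z]]$.
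Therefore $\varepsilon z/\log(1+z)$ has integral coefficients up to degree $m$.

Substitute $z=\varpi s$, where $\varpi^{p-1}=p$. Then $\log(1+z)/z$ has coefficients in $\Z_p[\varpi]$ and is congruent to $1+s^{p-1}$ modulo $\varpi$.
So the coefficient of $s^{e(p-1)}$ in its inverse is a unit.
In other words, the coefficient of $z^{e(p-1)}$ in $z/\log(1+z)$ has valuation $-e$. Hence $p^e$ divides $\varepsilon$.
\end{proof}

Let $V\subset\pi_2(Z^y)/p^e=(\Z/p^e)^4$ be the set of those restrictions to $S^2$ of pointed maps $\CP^m\to Z^y$ which are nonzero modulo $p$.
Let $I_p(y)$ be the module of quadratic forms over $\Z/p^e$ vanishing on $V$.
Up to the action of $\mathrm{GL}_4(\Z/p^e)$, it depends only on $Z^y[2m]$.

We compute this module for a one-parameter family of bundles. For $x\in\Z$, put
\[a(x)=(6x+1,\,3x+2,\,2x+3,\,x+6),\qquad a'(x)=(6x-1,\,3x-2,\,2x-3,\,x-6).\]
Then $a_i(x)^2-a_i'(x)^2=24x$ for all $i$. So $a(x)$ and $a'(x)$ have the same square $y(x)\in H^4(B;\Z)$, represented by the vector with entries $y_i=a_i(x)^2$.
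The cross-ratio
\[\chi(x)=\frac{(y_1-y_2)(y_3-y_4)}{(y_1-y_3)(y_2-y_4)}=\frac{9(9x^2-1)(x^2-9)}{64(4x^2-1)(x^2-4)}\]
is not constant. Fix an integer $x_0>6$ at which $d\chi/dx\ne0$.
Choose $p_0\ge5$ so that, for $p>p_0$, the values at $x_0$ of $x$, $a_i$, $a_i'$, $y_i-y_j$ $(i\ne j)$ and $d\chi/dx$ are all $p$-adic units.

\begin{lem}\label{crossratio}
Let $p_0<p<m$ and $x\equiv x_0\pmod p$. Then $Z^{y(x)}[2m]$ determines $\chi(x)$ modulo $p^e$, up to at most six possibilities.
\end{lem}
\begin{proof}
We claim that
\[I_p(y(x))=\Big\{\sum_i\mu_i\xi_i^2\ \Big|\ \sum_i\mu_i=\sum_i\mu_iy_i=0\Big\},\]
where $\xi_1,\dots,\xi_4$ are the coordinates on $(\Z/p^e)^4$.
A vector $\mu$ as on the right is a linear form on $H^4(B;\Z/p^e)$ which kills $y(x)$. So the inclusion $\supset$ follows from Lemma \ref{ktheory}.

Conversely, let $a\in H^2(B;\Z)$ satisfy $a^2=y(x)$. The $\SU(2)$-bundle over $B\times\CP^m$ with Chern roots $\pm(t+a)$ restricts to $P_{y(x)}$ on $B$.
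Thus $V$ contains $a'(x)$ and all the vectors $(\pm a_1(x),\dots,\pm a_4(x))$.
Since $2$ and the $a_i(x)$ are units, a form vanishing on these sixteen vectors is diagonal and satisfies $\sum\mu_iy_i=0$.
Its vanishing on $a'(x)$ then gives $24x\sum\mu_i=0$. This proves the claim.

By Lagrange's interpolation identities, $I_p(y(x))$ is free of rank two, parametrized by
\[\mu_i=\frac{\alpha+\beta y_i}{\prod_{j\ne i}(y_i-y_j)}\qquad(\alpha,\beta\in\Z/p^e).\]
The determinant of this form is a unit times $\prod_i(\alpha+\beta y_i)$.
As the $y_i$ are distinct modulo $p$, its zeros on the projective line over $\Z/p^e$ are exactly the four points $[-y_i:1]$.
A change of coordinates in $\mathrm{GL}_4(\Z/p^e)$ multiplies determinants by a unit. So it preserves this set of four points up to a projective transformation, and hence preserves their cross-ratio up to reordering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
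Put $m=\lfloor(n-1)/2\rfloor$. By Lemma \ref{postnikov}, the $A_n$-type of $\G(P_{y(x)})$ determines $Z^{y(x)}[2m]$.

Let $p_0<p<m$. Since $d\chi/dx$ is a unit at $x_0$, the function $\chi$ is injective on the $p^{e-1}$ residues modulo $p^e$ which are congruent to $x_0$ modulo $p$.
By Lemma \ref{crossratio}, the invariant at $p$ therefore takes at least $p^{e-1}/6$ values.
By the Chinese remainder theorem, the residues of $x$ at different primes can be chosen independently. Hence, by the estimates of Mertens and Chebyshev,
\[\log\tau_n(B,\SU(2))\ge\sum_{p_0<p<m}\Big(\Big(\Big\lfloor\frac m{p-1}\Big\rfloor-1\Big)\log p-\log6\Big)=m\log m-O(m).\]
This is $\frac12n\log n-O(n)$.
\end{proof}

\end{document}
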